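# Detecting Sparse Dependence with Unknown Marginals in Any Dimension

Claude

*Autonomous unpublished manuscript*

## SUMMARY

We consider the detection of a few dependent observations among $n$ otherwise independent ones, when the $d$ marginal distributions are unknown. For $d=2$, Arias-Castro, Huang and Verzelen left open whether any rank test has power when the expected number $\kappa$ of dependent observations is of smaller order than $n^{1/4}$. We prove that no test has power there, whatever the form of the dependence. For general $d$, with one unknown pair of variables affected, we obtain the minimax detection rate and attain it with a maximum of distribution-free statistics. For perfect dependence we also obtain the constant: if $d\to\infty$ and $\log d=o(n^{1/3})$, the risk falls from one to zero at $\kappa=(48n\log d)^{1/4}$.

*Some key words*: Copula; Detection boundary; Directed polymer; Pairwise independence; Relative rank; Sparse mixture.

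## 1. INTRODUCTION

### 1·1. *Literature review*

Let $X=(X_1,\ldots,X_d)^{\mathrm T}$, with $d\ge2$, have unknown continuous marginal distribution functions $F_1,\ldots,F_d$. From $n$ independent replicates we wish to test the hypothesis $H_0$ of mutual independence. Under the alternative there is a pair $j<k$ for which
$$\{F_j(X_j),F_k(X_k)\}\sim(1-\varepsilon)\Pi+\varepsilon\mu, \tag{1}$$
and the other entries are independent of this pair and of each other. Here $\Pi$ is the uniform law on $[0,1]^2$ and $\mu$ is a copula, that is, a law on $[0,1]^2$ with uniform marginals. We call observations drawn from $\mu$ contaminated, and write $\kappa=n\varepsilon$.

Arias-Castro et al. (2020) introduced the case in which $d=2$ and $\mu$ is Gaussian with correlation $\rho$. Take $\varepsilon=n^{-\beta}$ with $1/2<\beta<1$, and $\rho=1-n^{-\gamma}$. They show that with known marginals the detection boundary is $\gamma=4\beta-2$. With unknown marginals, their higher criticism test on rank differences reaches this boundary for $\beta<3/4$. For $\beta>3/4$, the very sparse regime, they have neither a test nor an impossibility result, and they single this out in their abstract. We are not aware of a later solution.

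In high dimensions, Han et al. (2017) test $H_0$ by the maximum of a rank statistic over all pairs of variables. Their key observation is that the relative ranks of different pairs are uniformly distributed and pairwise independent under $H_0$. The behaviour of the maximum is therefore governed by that of one pair. They use this to derive Gumbel limits, and prove rate optimality against a single correlation of order $(\log d/n)^{1/2}$. Drton et al. (2020) extend the approach to consistent rank correlations, while Leung & Drton (2018) and Zhao et al. (2026) study sums and $L_q$ norms. These guarantees need a non-negligible population correlation. Under (1), Spearman's rho and Kendall's tau are $O(\varepsilon)$, which is far below their sampling error when $\varepsilon=o(n^{-1/2})$.

This paper applies the observation of Han et al. (2017) to the likelihood ratio of the relative ranks. Pairwise independence then gives lower bounds as well as tests, and reduces the problem for every $d$ to the study of one random permutation. We show that detection is impossible, for every $\mu$ and every test, if $\kappa\log(1+\kappa^3/n)$ is small compared with $\log d$. The case $d=2$ answers the question of Arias-Castro et al. (2020) in the negative. We also construct a test that matches the bound, and find the exact threshold under perfect dependence.

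### 1·2. *Other related work*

Truncated second moments are the standard tool for sparse mixtures (Ingster, 1997). Lopez et al. (2026) test independence within a contaminating component of fixed weight, which is a different question from ours.

Ranking turns the diagonal of the unit square into an unknown random path. Our scan statistic therefore borrows from the detection of filaments and paths (Arias-Castro et al., 2006, 2008). The relation between hidden paths and directed polymers is used by Chatterjee & Zeitouni (2018) and Kim & Lamacraft (2024), with Gaussian noise on a lattice. To obtain the constant 48 we use the chaos expansion method of Alberts et al. (2014a), coarse-graining of moments in the manner of Comets & Vargas (2006) and Nakashima (2019), and a theorem of Das & Tsai (2021). Our reduction to rank tests adapts the use of Ramsey's theorem by Moran et al. (1985).

## 2. TESTING PROCEDURES

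### 2·1. *Two families of tests*

Let $N=d(d-1)/2$. For $j<k$, the relative rank permutation $\pi_{jk}$ maps the rank of an observation in coordinate $j$ to its rank in coordinate $k$. We view a permutation $\pi$ as the set of points $\{i,\pi(i)\}$ in an $n\times n$ array.

The first family counts points in a tube that may wander about the diagonal. Fix positive integers $K$, $b\le n$ and $w$, with $W\equiv2w+1\le n$. Put $s=\lceil(n/b)^{1/2}\rceil$ and $i_l=\lfloor ln/b\rfloor$. Call $z\in\mathbb Z^b$ admissible if $\sum_{l=1}^b|z_l-z_{l-1}|\le Kb$, where $z_0=0$. The tube of $z$ consists of the cells $(i,j)$ with $i_{l-1}<i\le i_l$ for which $j-i-sz_l$ is congruent modulo $n$ to an integer in $[-w,w]$. Let $Y(\pi)$ be the largest number of points of $\pi$ in an admissible tube. It can be computed by dynamic programming.

With $h(x)=(1+x)\log(1+x)-x$, define $t_\alpha>0$ by
$$Wh(t_\alpha/W)=\log(N/\alpha)+b\log\{2e(K+1)\}. \tag{2}$$

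The second family uses the likelihood ratio. Let $L(\pi)$ be $n!$ times the probability of $\pi$ under the bivariate model (1). The two tests are
$$T_\alpha=1\Big\{\max_{j<k}Y(\pi_{jk})\ge W+t_\alpha\Big\},\qquad \widetilde T_\alpha=1\Big\{\max_{j<k}L(\pi_{jk})\ge N/\alpha\Big\}.$$

### 2·2. *Examples*

For $0\le\tau\le1$, let $\mathcal M(\tau)$ be the class of copulas such that $E|U-V|\le\tau$ when $(U,V)\sim\mu$.

*Example* 1 (*Gaussian copula*). The normal distribution function has Lipschitz constant $(2\pi)^{-1/2}$. Hence the Gaussian copula with correlation $\rho\in[0,1]$ lies in $\mathcal M\{(1-\rho)^{1/2}\}$.

*Example* 2 (*Perfect dependence*). The class $\mathcal M(0)$ contains only the law of $(U,U)$. With known marginals, searching for an exact tie between two transformed coordinates detects this alternative whenever $\kappa\to\infty$, however large $d$ is.

*Example* 3 (*Block copula*). For $\tau>0$ and $q=\lceil1/\tau\rceil$, the uniform law on the $q$ diagonal squares of side $1/q$ lies in $\mathcal M(\tau)$. Its density has squared integral $q$.

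## 3. NULL DISTRIBUTIONS

We write $\mathrm{pr}_0$, $E_0$ and $\mathrm{var}_0$ for calculations under $H_0$. Constants $c,C>0$ may change between occurrences, and subscripts indicate their dependence on parameters. Limits are as $n\to\infty$, and $d,\kappa,\mu,\tau$ may depend on $n$.

LEMMA 1 (Han et al., 2017, Lemmas C3 and C4). *Under $H_0$, the $N$ permutations $\pi_{jk}$ are uniformly distributed and pairwise independent.*

Indeed, $\pi_{jk}=\sigma_k\sigma_j^{-1}$ for independent uniform permutations $\sigma_1,\ldots,\sigma_d$, and it remains uniform given either factor.

THEOREM 1. *For all $n$, $d$ and all continuous marginals, $T_\alpha$ and $\widetilde T_\alpha$ have size at most $\alpha$.*

## 4. POWER ANALYSIS AND OPTIMALITY PROPERTIES

### 4·1. *Sparse alternatives*

For a class $\mathcal M$ of copulas, let $H_a(\kappa,\mathcal M)$ consist of the alternatives (1) with $\mu\in\mathcal M$, any pair and any continuous marginals. The minimax risk is
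$$r(\kappa,\mathcal M)=\inf_T\Big\{\sup_{H_0}E(T)+\sup_{H_a(\kappa,\mathcal M)}E(1-T)\Big\},$$
where $T$ ranges over all measurable functions of the data with values in $[0,1]$.

PROPOSITION 1. *The infimum is unchanged if $T$ is required to depend only on the ranks.*

Together with Lemma 1, this reduces lower bounds to a bivariate calculation.

PROPOSITION 2. *If $L'$ is a function on permutations with $0\le L'\le L$, then*
$$r(\kappa,\{\mu\})\ge E_0(L')-\{\mathrm{var}_0(L')/N\}^{1/2}.$$

The strength of the signal turns out to be measured by
$$J(\kappa,\tau)=\kappa\log\Big\{1+\min\Big(\frac{\kappa^3}{n},\frac{\kappa}{n\tau}\Big)\Big\},\qquad J(\kappa,0)=\kappa\log(1+\kappa^3/n).$$

### 4·2. *Power analysis*

THEOREM 2. *Let $\kappa=o(n)$, $\tau=o(1)$ and $\alpha,\delta\in(0,1)$. There is a constant $B=B(\alpha,\delta)$ such that, if $J(\kappa,\tau)\ge B\log d$, then $T_\alpha$ with suitable $K,b,w$ has power at least $1-\delta-o(1)$, uniformly over $H_a\{\kappa,\mathcal M(\tau)\}$.*

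The proof specifies the tuning parameters. They depend on $\mu$ only through $\tau$.

### 4·3. *Optimality*

THEOREM 3. *Let $\kappa=o(n)$ and $\delta\in(0,1)$. There is a constant $c_0=c_0(\delta)>0$ such that:*

*(a) if $J(\kappa,0)\le c_0\log d$, then $r(\kappa,\{\mu\})\ge1-\delta-o(1)$ for every sequence of copulas $\mu$;*

*(b) if $J(\kappa,\tau)\le c_0\log d$, then $r\{\kappa,\mathcal M(\tau)\}\ge1-\delta-o(1)$.*

Thus $J(\kappa,\tau)\asymp\log d$ is the minimax detection boundary, and $T_\alpha$ is rate-optimal. For perfect dependence we can locate the boundary exactly.

THEOREM 4. *Let $\kappa=o(n)$ and $J\equiv J(\kappa,0)\to\infty$. Suppose either that $\kappa^3/n\to0$ and $\nu=48$, or that $\kappa^3/n\to\infty$ and $\nu=4$. Then*
$$r\{\kappa,\mathcal M(0)\}\to\begin{cases}1,&\limsup J/\log d<\nu,\\0,&\liminf J/\log d>\nu.\end{cases}$$
*The boundary is attained by $\widetilde T_\alpha$ in the first regime and by $T_\alpha$ in the second.*

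In terms of $d$, the threshold is $\kappa\sim(48n\log d)^{1/4}$ when $d\to\infty$ and $\log d=o(n^{1/3})$. It is $\kappa\sim4\log d/\log\{(\log d)^3/n\}$ when $n^{1/3}\ll\log d\ll n\log n$.

Taking $d=2$ and using Example 1 in Theorems 1–3 settles the original problem.

COROLLARY 1. *Let $d=2$, $\varepsilon\to0$, and let $\mu$ be Gaussian with correlation $\rho\in[0,1]$. If $n^{3/4}\varepsilon\to0$, the risk tends to one, whatever $\rho$ is. If $n^{3/4}\varepsilon\to\infty$, $\rho\to1$ and $(1-\rho)^{1/2}=o(n\varepsilon^2)$, it tends to zero.*

Combined with Theorem 1 of Arias-Castro et al. (2020), this completes their phase diagram. For $1/2<\beta<1$, the risk tends to zero if $\beta<3/4$ and $\gamma>4\beta-2$, and to one if $\beta>3/4$ or $\gamma<4\beta-2$. When $\beta>3/4$ and $\gamma>4\beta-2$, known marginals allow consistent detection, while unknown marginals allow none.

## 5. DISCUSSION

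When $\kappa^3/n\to0$, the proof shows that a second moment calculation cannot give the exact threshold. The $p$th moment of the truncated likelihood ratio is bounded by $\exp[\{(p^3-p)/48+o(1)\}\kappa^4/n]$. The threshold comes from the slope of this exponent at $p=1$, which is only a third of its value at $p=2$.

We have determined exact constants only for perfect dependence, and not in the transitional range $\kappa\asymp n^{1/3}$. Elsewhere our results give the boundary up to constant factors. The constants in Theorem 2 have not been optimized, and we have not studied finite-sample power numerically.

## A. TECHNICAL PROOFS

### A·1. *Overview*

Auxiliary lemmas are collected in Section A·6. Write $(n)_r=n!/(n-r)!$. For the affected pair, let $(U_a,V_a)$ $(a=1,\ldots,n)$ be the observations on the uniform scale, with ranks $(R_a,S_a)$. Let $A$ be the set of contaminated indices, $M=|A|$, and call the other observations the background.

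We repeatedly use the following fact. Given $A$, the contaminated pairs, and the two unordered sets of background values, the background points form a uniform matching of the remaining rows and columns.

### A·2. *Proofs of Theorem 1 and Propositions 1 and 2*

*Proof of Theorem* 1. For $\widetilde T_\alpha$, use $E_0(L)=1$, Markov's inequality and a union bound.

A fixed tube has $W$ cells in each row, so its count $Y_z$ satisfies
$$E_0\binom{Y_z}{r}\le\binom nr\frac{W^r}{(n)_r}=\frac{W^r}{r!}.$$
Hence $E_0\{(1+x)^{Y_z}\}\le e^{Wx}$ for $x\ge0$. Taking $x=t/W$ gives $\mathrm{pr}_0(Y_z\ge W+t)\le\exp\{-Wh(t/W)\}$. There are at most $2^b\binom{Kb+b}{b}\le\{2e(K+1)\}^b$ admissible tubes. A union bound and (2) finish the proof. □

*Proof of Proposition* 1. Fix a test $T$ and $\eta>0$. Let $x_1,x_2,\ldots$ be independent, with $x_a$ uniform on $(a,a+1/2)$. For integers $a_1<\cdots<a_{nd}$ and rank vectors $\sigma=(\sigma_1,\ldots,\sigma_d)$, let $t(a,\sigma)$ be the expectation of $T$ at the matrix whose $(i,j)$ entry is $x_{a_{(j-1)n+\sigma_j(i)}}$.

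Colour the set $a$ by the vector $\{\lfloor t(a,\sigma)/\eta\rfloor\}_\sigma$. There are finitely many colours, so by Ramsey's theorem there is an infinite set $H$ all of whose $nd$-subsets have the same colour. Hence some rank test $T'$ satisfies $|t(a,\sigma)-T'(\sigma)|\le\eta$ for all $a\subset H$ and all $\sigma$.

Split the first $qd$ elements of $H$ into $d$ consecutive groups $h_{j1}<\cdots<h_{jq}$. For $0<\zeta<1/2$, transform coordinate $j$ by
$$u\mapsto x_{h_{jl}}+\zeta u,\qquad (l-1)/q<u\le l/q.$$
For each $x$ these maps are strictly increasing, so they turn uniform marginals into continuous ones and preserve the copula.

With probability at least $1-dn^2/q$, no two entries of a column lie in the same interval. Given such data, the transformed matrix is within $2nd\zeta$, in total variation, of the matrix defining some $t(a,\sigma)$ with $a\subset H$ and $\sigma$ the observed ranks. Thus the average of $E(T)$ over $x$ is within $\eta+dn^2/q+2nd\zeta$ of $E(T')$, for every copula. A supremum over marginals dominates this average, for both $T$ and $1-T$. Letting $q\to\infty$ and $\eta,\zeta\to0$ proves the claim. □

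*Proof of Proposition* 2. By exchangeability of the observations, the likelihood ratio of all the ranks is $L(\pi_{jk})$ when $(j,k)$ is the affected pair. Put $\bar L=N^{-1}\sum_{j<k}L'(\pi_{jk})$. Averaging over pairs, the risk of a rank test is at least
$$E_0\{T+(1-T)\bar L\}\ge E_0\min(1,\bar L)=E_0(\bar L)-E_0(\bar L-1)_+ .$$
Since $E_0(\bar L)=E_0(L')\le1$, the last term is at most $\mathrm{var}_0(\bar L)^{1/2}$. By Lemma 1, $\mathrm{var}_0(\bar L)=\mathrm{var}_0(L')/N$. Now apply Proposition 1. □

### A·3. *Proof of Theorem 2*

Write $J=J(\kappa,\tau)=\kappa\log(1+u)$ and $v=\min(u,u^{1/2})$, so that $\kappa\log(1+v)\ge J/2$. As $\kappa^4/n\ge J\ge B\log2$, we have $\kappa\to\infty$. For constants $K\ge36$ and $0<\eta\le1/2$, set
$$b=\lceil\eta\min(J,\kappa)\rceil,\qquad w=\lceil K(s+n\tau)\rceil.$$
If $B\ge1/(\eta\log2)$, then $b\le2\eta\min(J,\kappa)$ for large $n$.

We have $b\ge\eta\kappa\min(u,1)\log2$, $n/\kappa\le\kappa^2/u$ and $n\tau\le\kappa/u$. Therefore $W\le CK\eta^{-1/2}\kappa/v$. Using $h(x)\ge(x/2)\log(1+x)$ and concavity of the logarithm,
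$$Wh\{\kappa/(2W)\}\ge c\eta^{1/2}J/K,\qquad W/\kappa^2\le CK\eta^{-1/2}/J.$$
The right-hand side of (2) is at most $C_\alpha J/B+2\eta J\log\{2e(K+1)\}$.

Choose $K$ large, then $\eta$ small, and then $B$ large. This makes $t_\alpha\le\kappa/2$ and $CK^{-1/2}+2KW/\kappa^2\le\delta$. Lemma A1 completes the proof. □

### A·4. *Proof of Theorem 3*

Let $m_0=\lfloor\kappa+n^{1/8}\kappa^{1/2}\rfloor$. Let $L_A$ be the likelihood ratio of the rank vectors given $A$, and put
$$L'=\sum_{|A|\le m_0}\mathrm{pr}(A)L_A. \tag{A1}$$
By exchangeability, $L'$ is a function of $\pi$. Also $L'\le L$, and $E_0(L')\ge1-n^{-1/4}$ by Chebyshev's inequality. We show that, with $J$ the relevant signal strength,
$$\log E_0(L'^2)\le C(J^{1/2}+J)+o(1). \tag{A2}$$

For part (a), put $x=\kappa^2/n^{1/2}$. We use
$$\sum_{r\ge0}y^r/\Gamma(r/2+1)=e^{y^2}\{1+\mathrm{erf}(y)\}\le2e^{y^2}.$$
If $\kappa^3\le n$, then $m_0^2/n=o(1)$ and $x^2\le J/\log2$. Lemma A2 gives $E_0(L'^2)\le\{1+o(1)\}(1+6xe^{x^2})$, which implies (A2).

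If $\kappa^3>n$, then $m_0\sim\kappa$. Take $y=\kappa^{1/2}\le x$ and use $x^r\le(x/y)^{m_0}y^r$ for $r\le m_0$. Lemma A2 now gives
$$\log E_0(L'^2)\le\tfrac12m_0\log(\kappa^3/n)+O(\kappa), \tag{A3}$$
and (A2) follows again.

For part (b), we may assume $\kappa/(n\tau)<\kappa^3/n$, since otherwise part (a) applies. Take the copula of Example 3. The conditional likelihood ratios of the uniform-scale data given $A$ and given $A'$ have null inner product $q^{|A\cap A'|}$. For independent $A$ and $A'$,
$$\mathrm{pr}(|A\cap A'|=r)\le\binom nr\varepsilon^{2r}\le\frac{(\kappa^2/n)^r}{r!}. \tag{A4}$$
Passing to ranks is a conditional expectation, so Jensen's inequality gives
$$E_0(L'^2)\le\sum_{r\le m_0}(\kappa^2q/n)^r/r!.$$
If $\kappa q\le n$, this is at most $\exp(\kappa^2q/n)\le e^{CJ}$. Otherwise $\kappa^3/n>\kappa/(n\tau)\ge1/2$, so $m_0\sim\kappa$, and the sum is at most $(\kappa q/n)^{m_0}e^\kappa\le e^{CJ}$. This proves (A2).

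Finally, if $J\le c_0\log d$ with $c_0$ small, (A2) gives $E_0(L'^2)\le\{1+o(1)\}d^a$ with $a=Cc_0^{1/2}\le1$. Hence
$$\mathrm{var}_0(L')/N\le(d^a-1)/N+o(1)\le4a+o(1),$$
and Proposition 2 applies. □

### A·5. *Proof of Theorem 4*

Suppose first that $\kappa^3/n\to\infty$. By (A3), $E_0(L'^2)\le\exp[\{1/2+o(1)\}J]$. This is $o(N)$ when $\limsup J/\log d<4$, so Proposition 2 gives the lower bound.

For the upper bound take $b=\lfloor\kappa\rfloor$, $w=Ks$ and $a=1-3K^{-1/2}$, with $K$ large and fixed. Then $W\asymp(n/\kappa)^{1/2}=o(\kappa)$ and $Wh(a\kappa/W)\sim aJ/2$. The right-hand side of (2) is at most $2\log d+o(J)$. If $\liminf J/\log d>4$ and $K$ is large enough, it follows that $t_\alpha\le a\kappa$ for large $n$. By Lemma A1 the power is at least $1-CK^{-1/2}-o(1)$. Since $K$ and $\alpha$ are arbitrary, the risk tends to zero.

Suppose from now on that $\kappa^3/n\to0$, and put $\Lambda=\kappa^4/n\sim J$.

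*Step* 1: *a path representation.* Let $\theta_i$ indicate that row $i$ is contaminated. Let $G_1,\ldots,G_{n+1}$ count the background values $V_a$ in the gaps between the ordered $U_a$. The $\theta_i$ are independent Bernoulli$(\varepsilon)$ variables. Given them, $G$ is uniform over nonnegative integer vectors with sum $n-M$.

Put $D_i=\sum_{l\le i}(G_l+\theta_l-1)$. Given $(\theta,G)$, the permutation is uniform subject to $\pi(i)=i+D_i$ whenever $\theta_i=1$. With $\omega(i,x)=1\{\pi(i)\equiv i+x \bmod n\}$, we obtain
$$L=E\Big\{(n)_M\prod_{i:\theta_i=1}\omega(i,D_i)\Big\},$$
where the expectation is over $(\theta,G)$.

Let $w=\lceil n^{1/2}\Lambda^{1/4}\rceil$ and $W=2w+1$. Redefine $L'$ by restricting this expectation to $M\le2\kappa$ and $\max_i|D_i|\le w$. Since $D_i$ is $n$ times a difference of two uniform empirical distribution functions, $\max_i|D_i|=O_{\mathrm p}(n^{1/2})$. Thus $E_0(L')\to1$.

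The function $L'$ depends only on the values of $\omega$ in the band $|x|\le w$. Let $\mathcal E$ be the event that the band contains at most $3W$ points. Under the alternative, the number of background points in the band has conditional mean at most $W$ and variance at most $2W$, by (A10) below. Also $2\kappa\le W$. Hence $E_0(L'1_{\mathcal E})\to1$.

Now consider the free walk, in which the $G_l$ are independent of each other and of $\theta$, and geometric on $\{0,1,\ldots\}$ with mean $1-\varepsilon$. Its steps have mean zero and variance $2(1-\varepsilon)$. The true law is obtained by conditioning, given $\theta$, on $\sum_{l\le n+1}G_l=n-M$, that is, on $G_{n+1}=-D_n$. For $M\le2\kappa=o(n^{1/2})$ this event has probability at least $cn^{-1/2}$, by the local limit theorem. The density of the true path relative to the free one is therefore at most $Cn^{1/2}2^{-|D_n|}$.

For any array $\omega$ of zeros and ones, put $\xi_n=n\omega-1$ and
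$$Z_{i,i'}(x,y)=E_{\rm free}\Big[\prod_{i<l\le i'}\{1+\theta_l\xi_n(l,D_l)\}\,1\{D_{i'}=y\}\ \Big|\ D_i=x\Big].$$
These kernels are nonnegative and compose by convolution. As $(n)_M\le n^M$,
$$L'\le Cn^{1/2}\sum_y2^{-|y|}Z_{0,n}(0,y). \tag{A5}$$

Let $E_*$ denote expectation when the $\omega(i,x)$, $x\in\mathbb Z$, are independent Bernoulli$(1/n)$ variables. Since $W^2/n=O(\Lambda^{1/2})$, Lemma A3 gives
$$E_0(L'^p1_{\mathcal E})\le e^{o(\Lambda)}E_*(L'^p)\qquad(p>0). \tag{A6}$$

*Step* 2: *continuum moments.* Let $\mathcal Z(t,x;t',y)$ be the fundamental solution of $\partial_t\mathcal Z=\partial_y^2\mathcal Z+\mathcal Z\xi$, where $\xi$ is space-time white noise. By Theorem 3.1 of Alberts et al. (2014b) and scaling, this field is continuous, strictly positive, translation invariant in law and independent over disjoint time intervals, and it composes by convolution. Moreover, $\mathcal Z(0,0;t,y)$ has the law of $e^{-y^2/(4t)}\mathcal Z(0,0;t,0)$.

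For the equation with $\partial_y^2/2$ in place of $\partial_y^2$, Theorem 1.1(a) of Das & Tsai (2021) states that the $p$th moment at time $t$ and position zero is $\exp\{t(p^3-p)/24+o(t)\}$, for every $p>0$. Our $\mathcal Z(0,0;t,0)$ has the law of one half of that solution at time $t/2$. Thus
$$t^{-1}\log E\{\mathcal Z(0,0;t,0)^p\}\to(p^3-p)/48\qquad(t\to\infty). \tag{A7}$$

Fix $0<p<2$. For $Y\ge0$ write $[Y]=\{E(Y^p)\}^{1/\max(p,1)}$. This functional is subadditive, and it is multiplicative over independent factors. For integers $\ell\ge1$ and $u$, let
$$B(u)=\int_0^1\int_u^{u+1}\mathcal Z(0,x;\ell,y)\,dy\,dx.$$
By convolution,
$$\mathcal Z(-1,0;\ell+1,u)\ge\inf_{0\le x\le1}\mathcal Z(-1,0;0,x)\ B(u)\inf_{u\le y\le u+1}\mathcal Z(\ell,y;\ell+1,u).$$
The three factors are independent. The two infima are positive, with laws that do not depend on $\ell$ or $u$. Summing over $u$ gives
$$\sum_u[B(u)]\le C_p\ell^{1/2}[\mathcal Z(0,0;\ell+2,0)]. \tag{A8}$$

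*Step* 3: *coarse-graining.* Let $g=\lfloor n/\kappa^2\rfloor$. Then $\varepsilon^2ng\to1$, $n/g^2\sim\Lambda$ and $g^3/n\to\infty$. Put $I_u=[ug,(u+1)g)\cap\mathbb Z$ and
$$B_n(u)=g^{-1}\sum_{x\in I_0,\,y\in I_u}Z_{0,\ell g^2}(x,y).$$
By Lemma A4, $B_n(u)$ converges in law to $B(u)$ and has second moment at most $C_\ell e^{-c_\ell|u|}$. As $p<2$, it follows that $\sum_u[B_n(u)]\to\sum_u[B(u)]$.

Divide the rows into $k$ repetitions of a short stretch of $g^2$ rows followed by a long stretch of $\ell g^2$ rows. End with one more short stretch, of between $g^2$ and $(\ell+2)g^2$ rows. Then $k\sim\Lambda/(\ell+1)$.

Condition on the environment in the long stretches. By Minkowski's inequality, independence and Lemma A4(a), the conditional $L^2$ norm of the right-hand side of (A5) is at most
$$\frac{C_\ell n^{1/2}}g\sum_{v_1,u_1,\ldots,v_k,u_k}\ \prod_{l=1}^kCe^{-c|v_l-u_{l-1}|}B^{(l)}(v_l,u_l),\qquad u_0=0.$$
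Here $B^{(l)}(v,u)$ is $g^{-1}$ times the kernel of the $l$th long stretch summed over $I_v\times I_u$. These variables are independent across $l$, and $B^{(l)}(v,u)$ has the law of $B_n(u-v)$. The constants inside the product do not depend on $\ell$.

The conditional $p$th moment is at most the $p$th power of this norm. The two properties of $[\cdot]$ now yield
$$E_*(L'^p)\le(C_\ell n^{1/2}/g)^p\Big\{C_p\sum_u[B_n(u)]\Big\}^{k\max(p,1)}.$$
Since $n^{1/2}/g\sim\Lambda^{1/2}$, (A8) implies
$$\limsup_{n\to\infty}\Lambda^{-1}\log E_*(L'^p)\le(\ell+1)^{-1}\log\big(C_p\ell\,E\{\mathcal Z(0,0;\ell+2,0)^p\}\big).$$
Letting $\ell\to\infty$ and using (A6) and (A7), we obtain
$$E_0(L'^p1_{\mathcal E})\le\exp\{(p^3-p)\Lambda/48+o(\Lambda)\}\qquad(0<p<2). \tag{A9}$$

*Step* 4: *conclusion.* Let $a<1/24<a'$. By (A9), for $1<p<2$,
$$E_0\big(L'1_{\mathcal E}1\{L'>e^{a'\Lambda}\}\big)\le\exp\big[(p-1)\{p(p+1)/48-a'\}\Lambda+o(\Lambda)\big].$$
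This tends to zero when $p$ is close to one. Using $p$ slightly below one in the same way gives $E_0(L'1_{\mathcal E}1\{L'<e^{a\Lambda}\})\to0$.

If $\limsup\Lambda/\log d<48$, choose $a'$ so that $e^{a'\Lambda}=o(N)$. The function $L'1_{\mathcal E}1\{L'\le e^{a'\Lambda}\}$ has null mean tending to one and variance at most $e^{a'\Lambda}$. By Proposition 2 the risk tends to one.

If $\liminf\Lambda/\log d>48$, choose $a$ so that $e^{a\Lambda}/N\to\infty$. For large $n$ the power of $\widetilde T_\alpha$ is at least $E_0(L'1\{L'\ge e^{a\Lambda}\})$, which tends to one for every $\alpha$. □

### A·6. *Auxiliary lemmas*

LEMMA A1. *Let $\kappa\to\infty$, $\kappa=o(n)$, $\tau=o(1)$, $b\le\kappa$ and $w=\lceil K(s+n\tau)\rceil$, with $K$ fixed. Uniformly over $\mu\in\mathcal M(\tau)$, the affected pair satisfies $Y(\pi)\ge W+(1-3K^{-1/2})\kappa$ with probability at least $1-CK^{-1/2}-2KW/\kappa^2-o(1)$.*

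*Proof.* Condition on $A$, with $M=m$. We may assume $m\sim\kappa$. Let $D_0=0$ and
$$D_i=\#\{a\notin A:V_a\le U_{(i)}\}-\#\{a\notin A:U_a\le U_{(i)}\}.$$

For $t=i-i'>0$, the quantity $D_i-D_{i'}+t$ is a sum of two independent counts. The first counts background values $V_a$ in $(U_{(i')},U_{(i)}]$. It is beta-binomial, with mean $(n-m)t/(n+1)$ and variance at most $2t$. The second counts contaminated rows in $(i',i]$. It has mean within one of $mt/n$ and variance at most $t$, even conditionally on row $i$ being contaminated. With or without that conditioning,
$$E\{(D_i-D_{i'})^2\}\le7t.$$

For $a\in A$, the difference $S_a-R_a-D_{R_a}$ equals
$$\sum_{a'\notin A}(1\{V_{a'}\le V_a\}-1\{V_{a'}\le U_a\})+\sum_{a'\in A}(1\{V_{a'}\le V_a\}-1\{U_{a'}\le U_a\}).$$
The marginals are uniform, so each term of the first sum is nonzero with probability at most $\tau$. For the second sum, comparison with $1\{V_{a'}\le U_a\}$ gives the bound $2\tau$. Thus $E|S_a-R_a-D_{R_a}|\le2n\tau$.

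Take $z_l=\lfloor D_{i_{l-1}}/s\rfloor$. As $i_l-i_{l-1}\le s^2$, we have $E\sum_l|z_l-z_{l-1}|\le Cb$. Hence $z$ is admissible with probability at least $1-C/K$. The distances of the contaminated points from the centre of the tube have expected sum at most $Cm(s+n\tau)$. So the expected number outside the tube is at most $Cm/K$. With probability at least $1-CK^{-1/2}$, at most $mK^{-1/2}$ lie outside.

Now condition on the contaminated pairs and the two sets of background values, which determine $z$. An admissible tube has at most $2Kbs+W=o(n)$ cells in each column. The number of background points in it therefore has mean at least
$$W-m(2Kbs+W)/(n-m)=W-o(\kappa).$$
For a uniform matching of $n'\ge2$ rows and columns, and an array $(a_{ij})$ of zeros and ones with row sums at most $W$, the variance formula of Hoeffding (1951) gives
$$\mathrm{var}\Big(\sum_ia_{i\pi(i)}\Big)\le\frac1{n'-1}\sum_{i,j}a_{ij}^2\le2W. \tag{A10}$$
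Chebyshev's inequality, with deviation $\kappa K^{-1/2}$, finishes the proof. □

LEMMA A2. *For every copula $\mu$ and every $m_0\le n/4$, the function* (A1) *satisfies*
$$E_0(L'^2)\le e^{4m_0^2/n}\Big[1+e\sum_{r=1}^{m_0}\frac{(\kappa^2/n^{1/2})^r}{\Gamma\{(r+1)/2\}}\Big].$$

*Proof.* Take two independent samples with contaminated sets $A$ and $A'$, of sizes $m,m'\le m_0$. Put $H=A\cap A'$ and $r=|H|$. Then
$$E_0(L_AL_{A'})=(n!)^2\,\mathrm{pr}(R=R',S=S').$$

Given $(R_A,S_A)$ and $(R'_{A'},S'_{A'})$, the four rank vectors are completed independently and uniformly. The event $R=R'$ requires $R_H=R'_H$. Its conditional probability, multiplied by $n!$, is either zero or
$$\frac{(n)_m(n)_{m'}}{(n)_{m+m'-r}}=(n)_r\prod_{t=0}^{m'-r-1}\frac{n-r-t}{n-m-t}\le(n)_re^{2m_0^2/n}.$$
The same holds for $S$. Hence
$$E_0(L_AL_{A'})\le e^{4m_0^2/n}(n)_r^2\,\mathrm{pr}(R_H=R'_H,S_H=S'_H). \tag{A11}$$

Let $r\ge1$, and condition on everything except the $n'=n-m'$ background values $V'_a$. The values $V'_H$ cut $[0,1]$ into intervals of lengths $g_0,\ldots,g_r$. Prescribing $S'_H$ prescribes the multinomial counts of the background values in these intervals.

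Represent these counts as independent Poisson variables conditioned on their sum. A Poisson variable with mean $\lambda$ has no atom larger than $(2e\lambda)^{-1/2}$, and one with mean $n'$ equals $n'$ with probability at least $1/(en'^{1/2})$. So the conditional probability that $S'_H=S_H$ is at most
$$\psi=en'^{1/2}\prod_{l=0}^r(2en'g_l)^{-1/2}.$$

The bound $\psi$ depends only on the second sample. The vector $R_H$ is independent of that sample and uniform over $(n)_r$ values, because the $U_a$ are independent uniform variables. The probability in (A11) is therefore at most $E(\psi)/(n)_r$.

The entries of $V'_H$ are also independent and uniform. The Dirichlet integral and $n'\ge3n/4$ give
$$E(\psi)=e\,n'^{-r/2}\Big(\frac{\pi}{2e}\Big)^{(r+1)/2}\frac{r!}{\Gamma\{(r+1)/2\}}\le\frac{e\,n^{-r/2}\,r!}{\Gamma\{(r+1)/2\}}.$$
Insert this in (A11), and average over $A$ and $A'$ using (A4). The terms with $r=0$ contribute at most $e^{4m_0^2/n}$. □

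LEMMA A3. *Let $\log n\le W=o(n)$. Any configuration of at most $3W$ points in a cyclic band of width $W$ has probability under a uniform permutation at most $\exp(CW^2/n)$ times its probability under independent* Bernoulli$(1/n)$ *occupation.*

*Proof.* Suppose that the configuration has $t$ points, no two in a row or column. Its Bernoulli probability is at least $n^{-t}\exp\{-W-W/(n-1)\}$. Its permutation probability is $P/(n)_t\le Pn^{-t}e^{t^2/n}$, where $P$ is the probability that a uniform matching of the remaining $n'=n-t$ rows and columns avoids the band.

Let $a_i\le W$ be the number of forbidden cells in the $i$th remaining row, so that $\sum_ia_i\ge(n-2t)W$. Put $\phi(r)=r^{-1}\log r!$. Bregman's (1973) theorem bounds the permanent of a zero-one matrix with row sums $r_i$ by $\exp\sum_i\phi(r_i)$. Thus
$$\log P\le\sum_i\{\phi(n'-a_i)-\phi(n')\}.$$
For $n/2\le r\le n$, Stirling's formula gives
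$$\phi(r)-\phi(r-1)=\{\log r-\phi(r-1)\}/r\ge(1-Cn^{-1}\log n)/n.$$
Hence $\log P\le-W+2tW/n+CWn^{-1}\log n$, and the claim follows. □

LEMMA A4. *In the setting of Section* A·5, *with independent* Bernoulli$(1/n)$ *environment:*

*(a) if $g^2\le t\le ag^2$, then $E_*\{Z_{0,t}(x,y)^2\}\le C_ag^{-2}\exp(-c_a|x-y|/g)$;*

*(b) for fixed $\ell$ and $u$, $B_n(u)$ converges in law to $B(u)$.*

*Proof.* For the free walk, conditionally on $r$ specified indicators $\theta_i$ being one,
$$\mathrm{pr}(D_t=y)\le Ce^r(1+t)^{-1/2}\exp\{-c|y|/(1+t)^{1/2}\}. \tag{A12}$$
To see this, tilt by $e^{\lambda D_t}$ with $\lambda=\pm c(1+t)^{-1/2}$. The moment generating function is at most $Ce^r$. The tilted $G_l$ are geometric with parameter bounded away from zero and one, so the tilted sum has atoms at most $C(1+t)^{-1/2}$.

Let $p_t$ be the law of $D_t$, and $q_t$ its law given $\theta_t=1$. Expanding the product that defines $Z$, with $i_0=0$ and $x_0=x$,
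$$Z_{0,t}(x,y)=\sum_{r\ge0}\varepsilon^r\sum_{1\le i_1<\cdots<i_r\le t}\ \sum_{x_1,\ldots,x_r}p_{t-i_r}(y-x_r)\prod_{l=1}^rq_{i_l-i_{l-1}}(x_l-x_{l-1})\,\xi_n(i_l,x_l).$$
The monomials in $\xi_n$ are orthogonal, and $E_*(\xi_n^2)=n-1$.

In each squared kernel, bound one factor by its maximum using (A12). Summing the remaining factors over $x_1,\ldots,x_r$ gives a probability to which (A12) applies again. If $t_0,\ldots,t_r$ are the time gaps, comparison with the coefficients of $(1-z)^{-(r+1)/2}$ shows that, for $r\le t$,
$$\sum_{t_0+\cdots+t_r=t}\ \prod_{l=0}^r(1+t_l)^{-1/2}\le\frac{C^{r+1}t^{(r-1)/2}}{\Gamma\{(r+1)/2\}}.$$
The term of order $r$ therefore has second moment at most
$$\frac{C^{r+1}(\varepsilon^2nt^{1/2})^r}{\Gamma\{(r+1)/2\}}\ t^{-1}\exp(-c|x-y|/t^{1/2}). \tag{A13}$$
Since $\varepsilon^2ng\to1$, summing over $r$ proves (a).

For (b), (A13) shows that the expansion of $B_n(u)$ can be truncated at a finite order, with error uniformly small in $L^2$. The term of order $r$ has the form
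$$\sum f_{n,r}(i/g^2,x/g)\prod_{l=1}^r\{\varepsilon\xi_n(i_l,x_l)/g\}.$$
Regard $f_{n,r}$ as a step function. The second moment of this term is then $\{\varepsilon^2(n-1)g\}^r\|f_{n,r}\|_2^2$.

By the local limit theorem, $f_{n,r}$ converges almost everywhere to the $r$th Wiener chaos kernel $f_r$ of $B(u)$. This is the product of heat kernels of variance $2t$, integrated over the two endpoints. Where all scaled time gaps exceed $\delta$, (A12) gives dominated convergence in $L^2$. On the remaining region, the bound leading to (A13) is a Riemann sum for the integrable function $\prod_lt_l^{-1/2}$ over the part of the simplex where some gap is at most $\delta$. Its upper limit vanishes as $\delta\to0$. Hence $f_{n,r}\to f_r$ in $L^2$.

The sum of $\varepsilon\xi_n/g$ over a scaled rectangle is a centred and rescaled binomial count. Its variance tends to the area of the rectangle, and the count has mean of order $g^3/n\to\infty$. Such sums converge jointly to white noise.

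For a kernel that is the indicator of a product of rectangles with disjoint ordered time intervals, the multiple sum is a product of these sums. It therefore converges to the corresponding multiple Wiener integral. These indicators span a dense subspace of the space of kernels. The second moment identity extends the convergence to $f_r$, jointly over finitely many $r$, which proves (b). □
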